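\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Db}{D_{\mathrm{b}}}
\newcommand{\gb}{\gamma_{\mathrm{b}}}
\newcommand{\gE}{\gamma_{\mathrm{e}}}
\newcommand{\Gw}{G^{\mathrm{w}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exact diffusive flux into a stochastically gated tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flux from a reservoir into a tube whose entrance opens and closes at random has been described by a succession of approximate formulas. The latest, due to Lawley, allows any tube length and unequal diffusivities in the tube and the bulk. It is exact in limiting regimes and is otherwise supported by simulation. We solve the same three-dimensional model exactly for all parameter values. For a cylinder, the reciprocal of the flux is given by an explicit series in which each term is at most half of the one before, whatever the gating rates, tube length, diffusivities, and noise convention. Two reweighted terms give the flux with a proven relative error below $1\%$, and three give an error below $0.17\%$. The series extends to any Lipschitz cross-section, and both the series and the error bounds extend to a gated cylinder joining two reservoirs. We also show that the flux depends on a parameter absent from the earlier formula, and that fast gating of a very short tube produces a logarithm which that formula misses.
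\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Ligands reach buried binding sites, ions cross membranes, and oxygen enters insect tracheae through openings that fluctuate between open and closed states\cite{szabo,zhou,hille,lmr}. A basic model of these processes is a cylinder of radius $a$ and length $L$ attached to a reservoir with far-field concentration $c_\infty$. Particles have diffusivity $\Db$ in the reservoir and $D$ in the tube, and they are absorbed at the far end of the tube. The entrance opens at rate $\lambda p_0$ and closes at rate $\lambda p_1$, where $p_0+p_1=1$.

Write the mean steady flux in terms of a dimensionless resistance $R$,
\begin{align}\label{eq:JR}
J=\frac{\pi a\Db c_\infty}{R},
\end{align}
and set
\begin{align}\label{eq:params}
\theta=\frac{p_1}{p_0},\quad
\ell=\frac La,\quad
\rho=\ell\Big(\frac{\Db}{D}\Big)^{\alpha},\quad
\gamma=\sqrt{\frac{\lambda L^2}{D}},\quad
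\gb=\sqrt{\frac{\lambda a^2}{\Db}}.
\end{align}
Here $\alpha\in[0,1]$ is the noise convention at the jump in diffusivity ($0$ for It\^o, $1/2$ for Stratonovich, and $1$ for kinetic).

Lawley, Mattingly, and Reed\cite{lmr} found the flux for a narrow tube with $D=\Db$. Berezhkovskii and Shvartsman\cite{bs} proposed an extension to wider tubes and unequal diffusivities. Lawley\cite{lawley} recently derived a different extension, which in our notation is
\begin{align}\label{eq:Rstar}
R\approx R_*:=\frac\pi4+\frac{\theta}{4/\pi+\gb}
+\rho\Big(1+\theta\frac{\tanh\gamma}{\gamma}\Big).
\end{align}
The derivation neglects variation across the entrance and interpolates between slow and fast gating. Ref.~\citenum{lawley} proves that $R/R_*\to1$ as $\rho\to\infty$, tests other regimes by simulation, and points out that \eqref{eq:Rstar} is not exact as $\rho\to0$. A sequel\cite{channel} applies the same approximations to a channel between two reservoirs.

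In this paper, we remove both approximations. We prove that for all parameter values,
\begin{align}\label{eq:intro}
R=U-\sum_{n=0}^\infty s_n,\qquad 0\le s_{n+1}\le\tfrac12s_n.
\end{align}
The leading term $U$ has the closed form \eqref{eq:U}, and the $s_n$ are the explicit Bessel sums \eqref{eq:sn}. No linear system or eigenvalue problem remains to be solved. We further prove that
\begin{align}\label{eq:intro2}
R^{(2)}:=U-\tfrac{16}{17}(s_0+2s_1)
\quad\text{satisfies}\quad
|R^{(2)}/R-1|\le\tfrac1{102},
\end{align}
and that each additional term divides this error bound by about $5.8$. In comparison, we show that the error of \eqref{eq:Rstar} can exceed $4.7\%$, and that no function of the four parameters in \eqref{eq:Rstar} can match the accuracy in \eqref{eq:intro2}.

Section~\ref{sec:ped} treats a planar problem which explains the ratio $1/2$ in \eqref{eq:intro}. Section~\ref{sec:tube} solves the tube model, and section~\ref{sec:accuracy} bounds the truncation error. Section~\ref{sec:predictions} draws some consequences, and section~\ref{sec:discussion} relates the results to earlier work. The appendices contain two technical estimates and the extension to two reservoirs.

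\section{\label{sec:ped}A pedagogical model}

For functions on a planar domain $\Gamma$, write
\begin{align*}
\ip{g}{g'}=\frac1{|\Gamma|}\int_\Gamma gg',\qquad \overline g=\ip1g.
\end{align*}
In this section, $\Gamma$ is the unit disk and all functions depend only on the radius $r$. Suppose particles are produced in $\Gamma$ with density $g$, diffuse in two dimensions, and decay at rate $m^2>0$. Their steady concentration $\phi$ solves $(m^2-\Delta)\phi=g$. We compare this problem with and without a wall at $r=1$, using standard identities\cite{dlmf} for the Bessel functions $\mathrm J_n$, $I_n$, and $K_n$.

\subsection{Reflecting wall}

Let $\phi=\Gw_mg$ be the solution with a reflecting wall. Let $k_0=0$, and let $k_1<k_2<\cdots$ be the positive zeros of $\mathrm J_1$. The functions
\begin{align}\label{eq:modes}
e_i(r)=\mathrm J_0(k_ir)/\mathrm J_0(k_i),\qquad i\ge0,
\end{align}
form an orthonormal basis of radial Neumann eigenfunctions, and $\Gw_me_i=e_i/(m^2+k_i^2)$.

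\subsection{No wall}

Let $\phi=G_mg$ be the decaying solution in the whole plane. For $r\ge1$, it equals $\frac12\ip{I_0(m\,\cdot)}{g}K_0(mr)$. Inside the disk, $\Gw_mg-G_mg$ solves the homogeneous equation, so it is a multiple of $I_0(mr)$. The reflecting condition fixes the multiple,
\begin{align*}
\Gw_mg-G_mg=\frac{K_1(m)}{2I_1(m)}\ip{I_0(m\,\cdot)}{g}\,I_0(mr).
\end{align*}
Green's identity gives $\ip{I_0(m\,\cdot)}{e_i}=2mI_1(m)/(m^2+k_i^2)$. Hence, for $i,j\ge0$,
\begin{align}\label{eq:rankone}
\ip{e_i}{(\Gw_m-G_m)e_j}
=\frac{m^2\chi(m)}{(m^2+k_i^2)(m^2+k_j^2)},\qquad
\chi(m):=2I_1(m)K_1(m).
\end{align}

Now let $v=\sum_{i\ge1}v_ie_i$ have mean zero, and put $Y=\sum_{i\ge1}v_i/(m^2+k_i^2)$. By \eqref{eq:rankone}, $\ip v{(\Gw_m-G_m)v}=m^2\chi Y^2$. The Cauchy--Schwarz inequality gives
\begin{align}\label{eq:CS}
Y^2\le\ip v{\Gw_mv}\sum_{i\ge1}\frac1{m^2+k_i^2}
=\ip v{\Gw_mv}\frac{I_2(m)}{2mI_1(m)},
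\end{align}
where the sum follows by logarithmic differentiation of $2I_1(m)/m=\prod_{i\ge1}(1+m^2/k_i^2)$. Therefore,
\begin{align}\label{eq:planar}
0\le\ip v{(\Gw_m-G_m)v}\le q_m\ip v{\Gw_mv},\qquad
q_m:=mI_2(m)K_1(m).
\end{align}
The Wronskian identity states that $mI_2K_1+mI_1K_2=1$. Since $I_2<I_1$ and $K_1<K_2$, the first summand is the smaller one, and so
\begin{align}\label{eq:half}
q_m<\tfrac12\quad\text{for every }m>0.
\end{align}

\subsection{Takeaways from the planar problem}

First, removing the wall lowers the energy $\ip v{\Gw_mv}$ of a mean-zero source by less than half, for every decay rate. The mean must be treated separately, since $\ip1{G_m1}/\ip1{\Gw_m1}=1-\chi(m)$ vanishes as $m\to0$.

Second, expanding about the problem with a wall produces a geometric series. For $g=1+v$, \eqref{eq:rankone} gives
\begin{align*}
\ip g{G_mg}=\frac{1-\chi}{m^2}-2\chi Y+\ip v{\Gw_mv}-m^2\chi Y^2.
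\end{align*}
Since \eqref{eq:CS} is sharp, minimizing first at fixed $Y$ and then over $Y$ yields
\begin{align*}
\inf_{\overline g=1}\ip g{G_mg}
=\frac{1-\chi}{m^2}-\frac{\chi}{m^2}\sum_{n\ge1}q_m^n
=\frac{K_0(m)}{m^2K_2(m)}.
\end{align*}
This can be checked directly. The optimal source makes $\phi$ constant on the disk, and $\phi=1$ requires $\overline g=m^2+2mK_1/K_0=m^2K_2/K_0$.

Third, \eqref{eq:planar}--\eqref{eq:half} survive integration over $m$ against any positive weight. We show next that the gated three-dimensional reservoir is such an integral.

\section{\label{sec:tube}Tube model}

We use the model of Ref.~\citenum{lawley}, with $0<p_0\le1$. The bulk is the half-space $x<0$ and the tube is $(0,L)\times a\Gamma$, where $\Gamma$ is a connected Lipschitz domain of diameter $2$. Let $P_0$ and $P_1$ be the probabilities of eventual absorption at $x=L$, as functions of the starting point, for an initially open and an initially closed gate. They are the finite-energy solution of
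\begin{align*}
D(x)\Delta P_0=\lambda p_1(P_0-P_1),\qquad
D(x)\Delta P_1=\lambda p_0(P_1-P_0),
\end{align*}
where $D(x)=\Db$ for $x<0$ and $D(x)=D$ for $x>0$. Both functions vanish at infinity, equal one at $x=L$, and have zero normal derivative on the walls. At the entrance,
\begin{align}\label{eq:entrance}
P_0(0^-)=P_0(0^+),\quad
\Db^\alpha\partial_xP_0(0^-)=D^\alpha\partial_xP_0(0^+),\quad
\partial_xP_1(0^\pm)=0.
\end{align}
With $P=p_0P_0+p_1P_1$, the flux is exactly (see section III of Ref.~\citenum{lawley})
\begin{align}\label{eq:Jdef}
J=\Db c_\infty\int_{a\Gamma}\partial_xP(0^-,y,z)\,\dd y\,\dd z.
\end{align}

\subsection{An equation on the entrance}

From here on, we measure lengths in units of $a$. Let $Q=p_0(P_0-P_1)$, so that $P_0=P+\theta Q$ and $P_1=P-Q$. Then $P$ is harmonic on both sides of the gate, $\Delta Q=\gb^2Q$ in the bulk, and $\Delta Q=(\gamma/\ell)^2Q$ in the tube. The derivative conditions in \eqref{eq:entrance} say that one function $f$ on $\Gamma$ supplies all the Neumann data,
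\begin{align*}
\partial_xP(0^-)=\partial_xQ(0^-)=f,\qquad
\partial_xP(0^+)=\partial_xQ(0^+)=(\rho/\ell)f.
\end{align*}
Setting $R=1/\overline f$ in \eqref{eq:Jdef} gives $J=|\Gamma|a\Db c_\infty/R$, which is \eqref{eq:JR} for a cylinder.

In the bulk, the half-space Green's function gives $P(0^-)=\B_0f$ and $Q(0^-)=\B_{\gb}f$, where
\begin{align*}
(\B_\beta f)(\mathbf y)=\int_\Gamma
\frac{e^{-\beta|\mathbf y-\mathbf y'|}}{2\pi|\mathbf y-\mathbf y'|}
f(\mathbf y')\,\dd\mathbf y'.
\end{align*}
This kernel has planar Fourier transform $(k^2+\beta^2)^{-1/2}$. Thus $\B:=\B_0+\theta\B_{\gb}$ has the symbol
\begin{align}\label{eq:b}
b(k)=\frac1k+\frac{\theta}{\sqrt{k^2+\gb^2}}.
\end{align}

In the tube, let $e_0=1,e_1,\dots$ be orthonormal Neumann eigenfunctions of $\Gamma$ with eigenvalues $0=k_0^2<k_1^2\le\cdots$. For the disk, rotational symmetry lets us keep only the radial modes \eqref{eq:modes}. Separating variables, with $P=1$ and $Q=0$ at $x=\ell$, gives $1-P_0(0^+)=\T f$. Here $\T e_i=t(k_i)e_i$ and
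\begin{align}\label{eq:t}
t(k)=\rho\Bigg[\frac{\tanh(\ell k)}{\ell k}
+\theta\frac{\tanh\sqrt{\gamma^2+\ell^2k^2}}{\sqrt{\gamma^2+\ell^2k^2}}\Bigg].
\end{align}
Continuity of $P_0$ is therefore the equation
\begin{align}\label{eq:integral}
(\B+\T)f=1\quad\text{on }\Gamma.
\end{align}

Finite-energy Neumann data belong to $\widetilde H^{-1/2}(\Gamma)$, the dual of $H^{1/2}(\Gamma)$. On this space, $\B$ and $\T$ define bounded, symmetric, nonnegative forms, and $\B$ is coercive because $b(k)\ge(1+k^2)^{-1/2}$. Hence \eqref{eq:integral} has a unique solution. If $\overline g=1$, then \eqref{eq:integral} implies
\begin{align*}
\ip g{(\B+\T)g}=R+\ip{g-Rf}{(\B+\T)(g-Rf)}.
\end{align*}
We thus obtain a version of Thomson's principle,
\begin{align}\label{eq:thomson}
R=\inf_{\overline g=1}\ip g{(\B+\T)g}.
\end{align}
By density, it suffices to let $g$ range over finite combinations of the $e_i$. Since $0\le t(k)\le\rho/p_0$, the limit $\rho\to0$ is obtained by setting $\T=0$. We include this gated absorbing patch as the case $\rho=0$.

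\subsection{Exact series}

Define positive measures $\sigma_\beta$ and $\sigma$ on $m>0$ by
\begin{align}\label{eq:sigma}
\int F(m)\,\dd\sigma_\beta=\frac2\pi\int_0^\infty F\big(\sqrt{\xi^2+\beta^2}\big)\,\dd\xi,
\qquad\sigma=\sigma_0+\theta\sigma_{\gb}.
\end{align}
Then $\int(k^2+m^2)^{-1}\dd\sigma_\beta=(k^2+\beta^2)^{-1/2}$. The planar operator $G_m$ has symbol $(k^2+m^2)^{-1}$, so the theorems of Plancherel and Tonelli give
\begin{align}\label{eq:mixture}
\ip g{\B g}=\int\ip g{G_mg}\,\dd\sigma,\qquad
b(k_i)=\int\ip{e_i}{\Gw_me_i}\,\dd\sigma\quad(i\ge1).
\end{align}
The gate therefore affects the bulk only through the weight $\sigma$.

For $i,j\ge1$, define
\begin{align}\label{eq:defs}
\begin{aligned}
U&=\ip1{\B1}+t(0),& d_i&=b(k_i)+t(k_i),\\
h_i&=-\ip{e_i}{\B1},& H_{ij}&=b(k_i)\delta_{ij}-\ip{e_i}{\B e_j},
\end{aligned}
\end{align}
and let $\mathsf d=\mathrm{diag}(d_i)$. Substituting $g=1+v$ with $v=\sum_{i\ge1}v_ie_i$ into \eqref{eq:thomson} yields
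\begin{align}\label{eq:quadratic}
R=\inf_{\mathbf v}\big[U-2\,\mathbf h\cdot\mathbf v+\mathbf v\cdot(\mathsf d-H)\mathbf v\big],
\end{align}
where $\mathbf v=(v_i)$ ranges over finitely supported sequences.

By \eqref{eq:mixture}, $\mathbf v\cdot H\mathbf v=\int\ip v{(\Gw_m-G_m)v}\,\dd\sigma$. For the disk, integrating \eqref{eq:planar}--\eqref{eq:half} gives
\begin{align}\label{eq:key}
0\le\mathbf v\cdot H\mathbf v\le q\sum_{i\ge1}b(k_i)v_i^2\le q\,\mathbf v\cdot\mathsf d\mathbf v
\end{align}
with $q=1/2$. Appendix~\ref{app:shape} proves \eqref{eq:key} for a general cross-section, with a constant $q<1$ that depends only on $\Gamma$.

Let $M=\mathsf d^{-1/2}H\mathsf d^{-1/2}$ and $\boldsymbol\psi=\mathsf d^{-1/2}\mathbf h$. By \eqref{eq:key}, $M$ is a bounded self-adjoint operator on square-summable sequences, with spectrum in $[0,q]$. The sequence $\boldsymbol\psi$ is square summable because
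\begin{align*}
(\mathbf h\cdot\mathbf v)^2\le\ip1{\B1}\ip v{\B v}\le U\,\mathbf v\cdot\mathsf d\mathbf v.
\end{align*}
Completing the square in \eqref{eq:quadratic} in the variable $\mathsf d^{1/2}\mathbf v$ gives $R=U-\boldsymbol\psi\cdot(1-M)^{-1}\boldsymbol\psi$. If $\nu$ denotes the spectral measure of $M$ associated with $\boldsymbol\psi$, then
\begin{align}\label{eq:spectral}
U-R=\int_{[0,q]}\frac{\dd\nu(\omega)}{1-\omega},\qquad
s_n:=\boldsymbol\psi\cdot M^n\boldsymbol\psi=\int_{[0,q]}\omega^n\,\dd\nu(\omega).
\end{align}
Expanding $1/(1-\omega)$ proves our main result.

\begin{theorem}\label{thm:series}
There is a constant $q<1$, depending only on $\Gamma$, such that for all values of the parameters \eqref{eq:params},
\begin{align}\label{eq:main}
J=\frac{|\Gamma|a\Db c_\infty}{U-\sum_{n\ge0}s_n},\qquad 0\le s_{n+1}\le qs_n.
\end{align}
For a cylinder, one may take $q=1/2$.
\end{theorem}

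\subsection{Cylindrical tube}

For a cylinder, everything in \eqref{eq:main} is explicit. Equations \eqref{eq:rankone} and \eqref{eq:mixture} give
\begin{align}\label{eq:hH}
h_i=\int\frac{\chi(m)}{m^2+k_i^2}\,\dd\sigma,\qquad
H_{ij}=\int\frac{m^2\chi(m)}{(m^2+k_i^2)(m^2+k_j^2)}\,\dd\sigma.
\end{align}
By partial fractions, $H_{ij}=(k_i^2h_i-k_j^2h_j)/(k_i^2-k_j^2)$ for $i\ne j$. The terms of the series are
\begin{align}\label{eq:sn}
s_0=\sum_{i\ge1}\frac{h_i^2}{d_i},\qquad
s_n=\sum_{i_0,\dots,i_n\ge1}
\frac{h_{i_0}H_{i_0i_1}\cdots H_{i_{n-1}i_n}h_{i_n}}{d_{i_0}d_{i_1}\cdots d_{i_n}}.
\end{align}
All summands are positive, so the order of summation does not matter.

It remains to find $u(\beta):=\ip1{\B_\beta1}$. Let $W$ be the distance from a uniform point of the disk to its boundary along a uniform direction. Polar coordinates about that point give $u(\beta)=\int_0^2e^{-\beta w}\,\mathbb P(W>w)\,\dd w$. Now, $\pi\mathbb P(W>w)$ is the area common to two unit disks whose centers are a distance $w$ apart, so $W$ has density $\sqrt{4-w^2}/\pi$. Thus,
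\begin{align}\label{eq:u}
u(\beta)=\frac1\pi\int_0^2\frac{1-e^{-\beta w}}{\beta}\sqrt{4-w^2}\,\dd w
=\frac1\beta-\frac{I_1(2\beta)-\mathbf L_1(2\beta)}{\beta^2},
\end{align}
where $\mathbf L_1$ is the modified Struve function. Since $u(0)=8/(3\pi)$,
\begin{align}\label{eq:U}
U=\frac8{3\pi}+\theta u(\gb)+\rho\Big(1+\theta\frac{\tanh\gamma}{\gamma}\Big).
\end{align}

\section{\label{sec:accuracy}Guaranteed accuracy}

We now bound the error made by keeping finitely many terms. The tube is a cylinder in this section and the next, unless stated otherwise. Appendix~\ref{app:sixth} proves that
\begin{align}\label{eq:sixseven}
\ip g{\B_\beta g}\ge\tfrac67\,u(\beta)\,\overline g^{\,2}
\quad\text{for all }g\text{ and all }\beta\ge0.
\end{align}
Also, $\ip g{\T g}\ge t(0)\overline g^{\,2}$. Hence \eqref{eq:thomson} gives $R\ge\frac67U$, or
\begin{align}\label{eq:sixth}
0\le U-R\le R/6.
\end{align}

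Reweighting the terms does better than simply stopping the series. Following the Chebyshev acceleration of linear iterations\cite{gv}, let $T_N$ be the Chebyshev polynomial of degree $N$ and define
\begin{align}\label{eq:cheb}
\sum_{n=0}^{N-1}c_{N,n}\omega^n:=\frac{1-T_N(4\omega-1)/T_N(3)}{1-\omega},\qquad
R^{(N)}:=U-\sum_{n=0}^{N-1}c_{N,n}s_n.
\end{align}
The quotient is a polynomial because its numerator vanishes at $\omega=1$. By \eqref{eq:spectral},
\begin{align*}
R^{(N)}-R=\frac1{T_N(3)}\int_{[0,1/2]}\frac{T_N(4\omega-1)}{1-\omega}\,\dd\nu(\omega).
\end{align*}
Since $|T_N|\le1$ on $[-1,1]$, we have $|R^{(N)}-R|\le(U-R)/T_N(3)$. Combining this with \eqref{eq:sixth} proves the following.

\begin{theorem}\label{thm:error}
Let $J^{(N)}=\pi a\Db c_\infty/R^{(N)}$. For a cylinder, every $N\ge1$, and all values of the parameters \eqref{eq:params},
\begin{align}\label{eq:error}
\Big|\frac{J}{J^{(N)}}-1\Big|=\Big|\frac{R^{(N)}}{R}-1\Big|
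\le\frac1{6\,T_N(3)}<\frac13\big(3-2\sqrt2\big)^N.
\end{align}
\end{theorem}

The first three formulas and their error bounds are
\begin{align*}
R^{(1)}&=U-\tfrac43s_0,&&1/18,\\
R^{(2)}&=U-\tfrac{16}{17}(s_0+2s_1),&&1/102,\\
R^{(3)}&=U-\tfrac1{99}(100s_0+64s_1+256s_2),&&1/594.
\end{align*}

Two comments are in order. First, the sums over modes in $R^{(1)}$ and $R^{(2)}$ can be cut off with a known error. Keeping only $i\le i_*$ lowers $s_0$ by $\varepsilon^2:=\sum_{i>i_*}h_i^2/d_i$. It lowers $s_1$ by at most $\varepsilon\sqrt{s_0}$, because $\|M\|\le1/2$. Applying the Cauchy--Schwarz inequality to \eqref{eq:hH} gives $h_i^2\le b(k_i)k_i^{-2}\int\chi^2\,\dd\sigma$. Since $k_i>\pi i$,
\begin{align*}
\varepsilon^2\le\frac1{\pi^2i_*}\int\chi^2\,\dd\sigma.
\end{align*}
The integral is finite because $\chi$ is bounded and $\chi(m)\sim1/m$ as $m\to\infty$.

Second, the convergence is uniform for other cross-sections too. The remainder after $N$ terms of the series in \eqref{eq:main} is at most $q^N(U-R)$, and Appendix~\ref{app:sixth} shows that $U/R$ is bounded by a constant depending only on $\Gamma$.

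\section{\label{sec:predictions}Predictions of the exact flux}

Let $J_*=\pi a\Db c_\infty/R_*$ denote the estimate of Ref.~\citenum{lawley}.

\subsection{\label{sec:fifth}The aspect ratio is a fifth parameter}

The estimate $R_*$ depends only on $p_0$, $\rho$, $\gamma$, and $\gb$. These four numbers do not determine $\ell=L/a$. For instance, if $\alpha=1/2$, then varying $L$ and $D$ with $L^2/D$ fixed changes $\ell$ and none of the four. Under such a change, $t(k_i)$ decreases with $\ell$ for each $i\ge1$. By \eqref{eq:sn}, $R$ is then strictly decreasing in $\ell$.

To quantify the effect, take $p_0=1$ and $\rho=1/2$. As $\ell\to\infty$, we have $t(k_i)\downarrow0$ for $i\ge1$. The minimum of $\ip g{\B_0g}$ over $\overline g=1$ is the classical value $\pi/4$, so \eqref{eq:thomson} gives
\begin{align*}
\lim_{\ell\to\infty}R=\pi/4+1/2<1.2854.
\end{align*}
As $\ell\to0$, we have $t(k_i)\to1/2$. Equations \eqref{eq:quadratic}--\eqref{eq:key} give $U-R\le\sum_ih_i^2/[t(k_i)+b(k_i)/2]$. The sum $\sum_ih_i^2/b(k_i)$ is finite, being $s_0$ for $\rho=0$. Dominated convergence thus yields $\lim_{\ell\to0}(U-R)\le2\sum_ih_i^2$.

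By Parseval's identity, $\sum_ih_i^2$ is the variance of $\B_01$ over the disk. In terms of the complete elliptic integral $E$ with modulus $r$,
\begin{align*}
\B_01=\frac2\pi E(r)=1-\sum_{n\ge1}a_nr^{2n},\qquad a_n>0,\quad\sum_{n\ge1}a_n=1-\frac2\pi.
\end{align*}
The standard deviation of $r^{2n}$ over the disk is $n/[(n+1)\sqrt{2n+1}]<0.3$. The triangle inequality gives $\sum_ih_i^2<[0.3(1-2/\pi)]^2<0.012$, and therefore
\begin{align*}
\lim_{\ell\to0}R>\frac8{3\pi}+\frac12-0.024>1.3248.
\end{align*}
The two limits differ by a factor greater than $1.03$. Consequently, \emph{every} formula for $R$ in terms of $p_0$, $\rho$, $\gamma$, and $\gb$ alone has a worst-case relative error above $1.4\%$. This exceeds the guaranteed error of $R^{(2)}$.

\subsection{Large $\rho$}

Let $\rho\to\infty$ with $\theta$, $\ell$, $\gamma$, and $\gb$ bounded. Then each $d_i\to\infty$. Also, $h_i^2/d_i\le Ck_i^{-2}$ for a fixed constant $C$, by the first comment in section~\ref{sec:accuracy}. Hence $s_0\to0$. Since $U-R\le2s_0$,
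\begin{align*}
R=\rho\Big(1+\theta\frac{\tanh\gamma}{\gamma}\Big)+\frac8{3\pi}+\theta u(\gb)+o(1).
\end{align*}
The first term is the asymptotic proved in Ref.~\citenum{lawley}. At the next order, $8/(3\pi)+\theta u(\gb)$ replaces the value $\pi/4+\theta/(4/\pi+\gb)$ in \eqref{eq:Rstar}.

\subsection{\label{sec:small}Small $\rho$}

Set $\rho=0$, so that the tube acts as a gated absorbing disk. Suppose first that $\gb=1$ and the gate is rarely open. The bound \eqref{eq:F} in Appendix~\ref{app:sixth}, with $c=4/3$, gives $\ip g{\B_1g}\ge1/2.17$ if $\overline g=1$. Hence $R\ge\theta/2.17$ and
\begin{align*}
\liminf_{p_0\to0}\frac{J_*}{J}\ge\frac{1+4/\pi}{2.17}>1.047.
\end{align*}

Next, fix $p_0\in(0,1)$ and let the switching be fast. For radial $g$, put $\widehat g(k)=\ip g{\mathrm J_0(k\,\cdot)}$. Plancherel's theorem reads
\begin{align*}
\ip g{\B_\beta g}=\frac12\int_0^\infty\frac{k\,\widehat g(k)^2}{\sqrt{k^2+\beta^2}}\,\dd k.
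\end{align*}
The ungated minimizer is $g^\circ=1/(2\sqrt{1-r^2})$, for which $\B_0g^\circ=\pi/4$ and $\widehat{g^\circ}=\sin(k)/k$. If $\overline g=1$, then $\ip g{\B_0g}=\pi/4+\ip{g-g^\circ}{\B_0(g-g^\circ)}$. With $V(k)=\theta k/\sqrt{k^2+\gb^2}$, \eqref{eq:thomson} becomes
\begin{align*}
R-\frac\pi4=\inf_{\overline g=1}\frac12\int_0^\infty
\Big[\Big(\widehat g-\frac{\sin k}{k}\Big)^2+V\widehat g^{\,2}\Big]\dd k.
\end{align*}
Minimizing the integrand at each $k$ gives a lower bound, and choosing $g=g^\circ$ gives an upper bound,
\begin{align*}
\frac12\int_0^\infty\frac{V}{1+V}\frac{\sin^2k}{k^2}\,\dd k
\le R-\frac\pi4\le
\frac12\int_0^\infty V\frac{\sin^2k}{k^2}\,\dd k.
\end{align*}
The bounds differ by at most $\frac12\int_0^\infty V^2k^{-2}\,\dd k=\pi\theta^2/(4\gb)$. In the upper bound, discarding $k>\gb$ and replacing $V$ by $\theta k/\gb$ on $k<\gb$ each cost $O(1/\gb)$. Since $\int_0^{\gb}k^{-1}\sin^2k\,\dd k=\frac12\ln\gb+O(1)$, we obtain
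\begin{align}\label{eq:log}
\frac{J}{4a\Db c_\infty}=1-\frac{p_1}{\pi p_0}\frac{\ln\gb}{\gb}+O\Big(\frac1{\gb}\Big)
\quad\text{as }\gb\to\infty.
\end{align}
The estimate $J_*$ predicts a deficit of order $1/\gb$. It therefore underestimates the flux lost to fast gating by an unbounded factor. A similar logarithm is known for a highly reactive ungated disk\cite{guerin}.

\section{\label{sec:discussion}Discussion}

\subsection{Earlier flux estimates}

The estimates of Refs.~\citenum{lmr}, \citenum{bs}, and \citenum{lawley} share the tube resistance $t(0)$, with $D=\Db$ in the first and $\alpha=1$ in the second. They differ in the resistance assigned to the entrance, which is respectively
\begin{align*}
0,\qquad\frac{\pi}{4p_0},\qquad\frac\pi4+\frac{\theta}{4/\pi+\gb}.
\end{align*}
Theorem~\ref{thm:series} shows that its exact value is $8/(3\pi)+\theta u(\gb)-\sum_ns_n$. Through $d_i$, this value depends on the tube as well as on the bulk and the gate. Setting $p_0=1$ gives the exact counterpart of the ungated estimate of Richardson, Ling, and Lawley\cite{richardson}.

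\subsection{Channel between two reservoirs}

Ref.~\citenum{channel} replaces the absorbing end with a second reservoir, and derives an estimate that is asymptotically exact when $\rho$ and its analog at the second end are both large. Appendix~\ref{app:channel} solves that model for a cylinder and all parameter values. The ratio $1/2$ and the error bound \eqref{eq:error} are unchanged.

\subsection{Related methods}

Several of our ingredients are classical. Minimizing energy over the flux profile in an aperture goes back to Rayleigh\cite{rayleigh}, as do the values $\pi/4$ and $8/(3\pi)$. The term $U$ comes from a uniform profile. This is the constant-flux approximation of Shoup, Lipari, and Szabo\cite{shoup}, versions of which have been used for gated sites\cite{szabo,zhou}. Matching tube modes to a half-space is standard for ungated pores and flanged pipes\cite{kelman,norris}, where it leads to an infinite linear system. Grebenkov and Maurette\cite{grebenkov} bound and expand the resistance of an ungated reactive patch using Steklov eigenpairs, which must be computed numerically. The left inequality in \eqref{eq:key} is a comparison of restricted and spectral Neumann operators of the kind studied by Nazarov\cite{nazarov}.

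The step that makes the gated problem solvable uniformly in its parameters is the opposite inequality in \eqref{eq:key}. Gating changes the weight $\sigma$, the tube only enlarges the diagonal $\mathsf d$, and neither can spoil the planar bound \eqref{eq:half}.

Our solution is a series rather than a closed form, so \eqref{eq:Rstar} remains simpler to evaluate. For a noncircular cross-section, the series requires the Neumann eigenfunctions of $\Gamma$, and we have not found an explicit value of $q$.

\appendix

\section{\label{app:shape}Proof of \eqref{eq:key} for a general cross-section}

Let $G_m$ and $\Gw_m$ be the inverses of $m^2-\Delta$ in the plane and in $\Gamma$ with a reflecting boundary. The Dirichlet principle states that
\begin{align}\label{eq:dirichlet}
|\Gamma|\ip v{G_mv}=\sup_{\phi\in H^1(\mathbb R^2)}
\Big[2\int_\Gamma v\phi-\int_{\mathbb R^2}\big(|\nabla\phi|^2+m^2\phi^2\big)\Big].
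\end{align}
The same formula holds for $\Gw_m$ with $\mathbb R^2$ replaced by $\Gamma$. Restricting $\phi$ to $\Gamma$ shows that $\ip v{G_mv}\le\ip v{\Gw_mv}$.

For the reverse comparison, let $\overline v=0$ and $\phi=\Gw_mv$. Then $\overline\phi=0$. A bounded Lipschitz domain has an extension operator $\phi\mapsto\widetilde\phi$ that is bounded on both $L^2$ and $H^1$ (Chapter VI, Theorem 5 of Ref.~\citenum{stein}). Together with Poincar\'e's inequality, this gives a constant $\Lambda\ge1$, depending only on $\Gamma$, such that
\begin{align*}
\int_{\mathbb R^2}\widetilde\phi^2\le\Lambda\int_\Gamma\phi^2,\qquad
\int_{\mathbb R^2}|\nabla\widetilde\phi|^2\le\Lambda\int_\Gamma|\nabla\phi|^2.
\end{align*}
Insert $\widetilde\phi/\Lambda$ into \eqref{eq:dirichlet} and use $\int_\Gamma(|\nabla\phi|^2+m^2\phi^2)=\int_\Gamma v\phi$. The result is $\ip v{G_mv}\ge\ip v{\Gw_mv}/\Lambda$ for every $m>0$. Integrating both comparisons against $\sigma$ proves \eqref{eq:key} with $q=1-1/\Lambda$.

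\section{\label{app:sixth}Proof of \eqref{eq:sixseven}}

Define $C(\beta)$ by $1/C(\beta)=\inf_{\overline g=1}\ip g{\B_\beta g}$. We must show that $u(\beta)C(\beta)\le7/6$ for the disk.

Let $\phi$ be a decaying function on the bulk with $\phi=1$ on $\Gamma$. By Green's identity, $\int_\Gamma g$ is the energy inner product of $\phi$ with the potential generated by $g$. The Cauchy--Schwarz inequality then gives
\begin{align}\label{eq:Cbound}
C(\beta)\le\frac1{|\Gamma|}\int_{x<0}\big(|\nabla\phi|^2+\beta^2\phi^2\big).
\end{align}
For any $\Gamma$, the choice $\phi=\exp[-(1+\beta)\,\mathrm{dist}(\cdot,\Gamma)]$ shows that $C(\beta)/(1+\beta)$ is bounded. Also, $\ip1{\B_\beta1}\le\int_0^2e^{-\beta w}\dd w\le\min\{2,1/\beta\}$. The product $C(\beta)\ip1{\B_\beta1}$ is thus bounded in $\beta$. By \eqref{eq:thomson}, $U/R$ is bounded by a constant depending only on $\Gamma$, as claimed in section~\ref{sec:accuracy}.

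For the disk, use oblate spheroidal coordinates $r^2=(1+\xi^2)(1-\eta^2)$ and $x=-\xi\eta$, with $\xi\ge0$ and $0\le\eta\le1$. If $\phi=\phi(\xi)$, then the right side of \eqref{eq:Cbound} is
\begin{align*}
2\int_0^\infty\big[(1+\xi^2)\phi'^2+\beta^2(\xi^2+\tfrac13)\phi^2\big]\,\dd\xi.
\end{align*}
Taking $\phi=e^{-c\xi}$ gives, for every $c>0$,
\begin{align}\label{eq:F}
C(\beta)\le F(c,\beta):=c+\frac1{2c}+\beta^2\Big(\frac1{3c}+\frac1{2c^3}\Big).
\end{align}

We need two upper bounds on $u$. Expanding the exponential in \eqref{eq:u} gives
\begin{align}\label{eq:taylor}
u(\beta)=\sum_{n\ge0}u_n(-\beta)^n,\qquad
u_0=\frac8{3\pi},\quad u_1=\frac12,\quad u_{n+2}=\frac{4u_n}{(n+3)(n+5)}.
\end{align}
By Taylor's theorem for the exponential, stopping after an even $n$ gives an upper bound. Next, the density of $W$ is log-concave, so its hazard rate increases from the initial value $2/\pi$. Hence $\mathbb P(W>w)\le e^{-2w/\pi}$ and
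\begin{align}\label{eq:ularge}
u(\beta)\le\frac1{\beta+2/\pi}.
\end{align}

\textbf{Case 1: $\beta\le1/3$.} The minimizer $g$ defining $C(\beta)$ is proportional to the normal derivative of the potential that equals one on $\Gamma$. By the maximum principle, $g\ge0$. Since $e^{-\beta w}/w\ge1/w-\beta$,
\begin{align*}
\frac1{C(\beta)}\ge\ip g{\B_0g}-\frac\beta2\ge\frac\pi4-\frac\beta2>0.6.
\end{align*}
Stopping \eqref{eq:taylor} at $n=2$ gives $u(\beta)<\pi/4-\beta/2+0.09$. Thus $uC<1.15$.

\textbf{Case 2: $\beta\ge10/3$.} Here
\begin{align*}
F\Big(\frac{2\beta}3,\beta\Big)=\frac{7\beta}6+\frac{39}{16\beta}
\le\frac76\Big(\beta+\frac2\pi\Big),
\end{align*}
and \eqref{eq:ularge} gives $uC\le7/6$.

\textbf{Case 3: $1/3\le\beta\le10/3$.} By Plancherel's theorem and \eqref{eq:sigma}, $u$ is a positive mixture of the functions $1/(\beta^2+\omega)$ with $\omega>0$. With primes denoting derivatives in $\beta^2$, the Cauchy--Schwarz inequality gives $2u'^2\le uu''$. Thus $1/u$ is concave in $\beta^2$. Since $F(c,\beta)$ is affine in $\beta^2$, the inequality $F\le7/(6u)$ holds on an interval if it holds at both endpoints with the same $c$.

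Stopping \eqref{eq:taylor} at $n=2$, $4$, and $8$ gives $u(1/3)<0.708$, $u(1)<0.518$, and $u(2)<0.357$, respectively. Equation \eqref{eq:ularge} gives $u(10/3)<0.252$. The following table lists upper bounds at the left and right endpoints of three intervals.
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
interval & $c$ & $F(c,\beta)$ & $u(\beta)F(c,\beta)$\\
\hline
$[1/3,1]$ & $1.1$ & $1.630,\ 2.234$ & $1.155,\ 1.158$\\
$[1,2]$ & $1.6$ & $2.243,\ 3.235$ & $1.162,\ 1.155$\\
$[2,10/3]$ & $2.3$ & $3.262,\ 4.585$ & $1.165,\ 1.156$\\
\hline
\end{tabular}
\end{center}
Every product is below $7/6$, which completes the proof.

\section{\label{app:channel}Gated channel between two reservoirs}

In the model of Ref.~\citenum{channel}, the cylinder opens at $x=\ell$ into a second half-space with diffusivity $D_{\mathrm e}$ and noise convention $\alpha_{\mathrm e}$. Both $P_0$ and $P_1$ tend to one far away in that half-space. At $x=\ell$, both are continuous and satisfy $D^{\alpha_{\mathrm e}}\partial_xP_j(\ell^-)=D_{\mathrm e}^{\alpha_{\mathrm e}}\partial_xP_j(\ell^+)$. The flux is still \eqref{eq:Jdef}. Take $0<p_0<1$ and $\lambda>0$, and set
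\begin{align*}
\kappa=\frac\rho\ell\Big(\frac{D}{D_{\mathrm e}}\Big)^{\alpha_{\mathrm e}},\qquad
\gE=\sqrt{\frac{\lambda a^2}{D_{\mathrm e}}},\qquad
\zeta_i=\sqrt{\gamma^2+\ell^2k_i^2}.
\end{align*}
In this appendix, primes are labels rather than derivatives.

Define $f'$ and $f''$ by $\partial_xP(\ell^-)=(\rho/\ell)f'$ and $\partial_xQ(\ell^-)=(\rho/\ell)f''$. Conservation of flux gives $\overline{f'}=\overline f$. In the second reservoir, $1-P(\ell^+)=\kappa\B_0f'$ and $-Q(\ell^+)=\kappa\B_{\gE}f''$. In the channel, a solution of $\ell^2\partial_x^2\phi=\zeta^2\phi$ with end slopes $(\rho/\ell)v$ and $(\rho/\ell)v'$ has end values
\begin{align*}
-\phi(0)=\rho\frac{v\cosh\zeta-v'}{\zeta\sinh\zeta},\qquad
\phi(\ell)=\rho\frac{v'\cosh\zeta-v}{\zeta\sinh\zeta}.
\end{align*}
These are half the partial derivatives of the nonnegative form
\begin{align*}
\Phi_\zeta(v,v')=\rho\,\frac{(v^2+v'^2)\cosh\zeta-2vv'}{\zeta\sinh\zeta}.
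\end{align*}
For $\zeta=0$, we require $v=v'$ and put $\Phi_0(v,v)=\rho v^2$.

For radial triples $(g,g',g'')$ with $\overline g=\overline{g'}$ and mode coefficients $g_i,g_i',g_i''$, define
\begin{align*}
\mathcal E={}&\ip g{\B g}+\kappa\ip{g'}{\B_0g'}+\kappa\theta\ip{g''}{\B_{\gE}g''}\\
&+\sum_{i\ge0}\big[\Phi_{\ell k_i}(g_i,g_i')+\theta\Phi_{\zeta_i}(g_i,g_i'')\big].
\end{align*}
By the formulas above, the associated bilinear form pairs $(f,f',f'')$ with $(g,g',g'')$ to give
\begin{align*}
\ip g{P_0(0^-)-P_0(0^+)}+\ip{g'}{1+P(\ell^-)-P(\ell^+)}+\theta\ip{g''}{Q(\ell^-)-Q(\ell^+)}.
\end{align*}
By continuity, this equals $\overline{g'}=\overline g$. Completing the square as in \eqref{eq:thomson} shows that $R$ is the infimum of $\mathcal E$ subject to $\overline g=\overline{g'}=1$. Thus $R=\min_\mu R(\mu)$, where $R(\mu)$ is the infimum under the further constraint $\overline{g''}=\mu$.

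For fixed $\mu$, the problem has the form \eqref{eq:quadratic} with three unknowns per mode. Let $\mathbf h^\beta$ and $H^\beta$ denote \eqref{eq:hH} with $\sigma_\beta$ in place of $\sigma$. The quantities $U$, $\mathbf h$, and $H$ are replaced by
\begin{gather*}
U(\mu)=\frac{8(1+\kappa)}{3\pi}+\theta u(\gb)+\kappa\theta\mu^2u(\gE)+\rho+\theta\Phi_\gamma(1,\mu),\\
\big(\mathbf h,\ \kappa\mathbf h^0,\ \kappa\theta\mu\,\mathbf h^{\gE}\big),\qquad
H\oplus\kappa H^0\oplus\kappa\theta H^{\gE}.
\end{gather*}
The number $d_i$ is replaced by the positive definite $3\times3$ matrix of the form
\begin{align*}
b(k_i)v^2+\frac{\kappa v'^2}{k_i}+\frac{\kappa\theta v''^2}{\sqrt{k_i^2+\gE^2}}
+\Phi_{\ell k_i}(v,v')+\theta\Phi_{\zeta_i}(v,v'').
\end{align*}

Since $\Phi_\zeta\ge0$, applying \eqref{eq:planar}--\eqref{eq:half} to each of the three components gives $0\le M\le1/2$. Applying \eqref{eq:sixseven} to each component gives $R(\mu)\ge\frac67U(\mu)$. Together with $\mathcal E\ge0$, which makes $\boldsymbol\psi$ square summable as before, these are all that the proofs of Theorems~\ref{thm:series} and \ref{thm:error} require. Therefore,
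\begin{align*}
R=\min_{\mu\in\mathbb R}\Big[U(\mu)-\sum_{n\ge0}s_n(\mu)\Big],\qquad
0\le s_{n+1}(\mu)\le\tfrac12s_n(\mu).
\end{align*}
Each term is a quadratic polynomial in $\mu$, so the minimization is elementary. Finally, define $R^{(N)}(\mu)$ by \eqref{eq:cheb}. Then $|R^{(N)}(\mu)-R(\mu)|\le R(\mu)/[6T_N(3)]$ for every $\mu$. Taking minima shows that $R^{(N)}:=\min_\mu R^{(N)}(\mu)$ satisfies \eqref{eq:error}.

\begin{thebibliography}{99}
\bibitem{szabo} A. Szabo, D. Shoup, S. H. Northrup, and J. A. McCammon, ``Stochastically gated diffusion-influenced reactions,'' J. Chem. Phys. \textbf{77}, 4484 (1982).
\bibitem{zhou} H.-X. Zhou, ``Theory of the diffusion-influenced substrate binding rate to a buried and gated active site,'' J. Chem. Phys. \textbf{108}, 8146 (1998).
\bibitem{hille} B. Hille, \emph{Ion Channels of Excitable Membranes}, 3rd ed. (Sinauer, 2001).
\bibitem{lmr} S. D. Lawley, J. C. Mattingly, and M. C. Reed, ``Stochastic switching in infinite dimensions with applications to random parabolic PDE,'' SIAM J. Math. Anal. \textbf{47}, 3035 (2015).
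\bibitem{bs} A. M. Berezhkovskii and S. Y. Shvartsman, ``Diffusive flux in a model of stochastically gated oxygen transport in insect respiration,'' J. Chem. Phys. \textbf{144}, 204101 (2016).
\bibitem{lawley} S. D. Lawley, ``Diffusive flux into a stochastically gated tube,'' arXiv:2603.09841 (2026).
\bibitem{channel} S. D. Lawley, ``Channel transport: gating, geometry, and heterogeneous diffusion,'' arXiv:2603.13918 (2026).
\bibitem{dlmf} F. W. J. Olver et al., eds., \emph{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Chapters 10 and 11.
\bibitem{gv} G. H. Golub and R. S. Varga, ``Chebyshev semi-iterative methods, successive overrelaxation iterative methods, and second order Richardson iterative methods,'' Numer. Math. \textbf{3}, 147 (1961).
\bibitem{guerin} T. Gu\'erin, M. Dolgushev, O. B\'enichou, and R. Voituriez, ``Imperfect narrow escape problem,'' Phys. Rev. E \textbf{107}, 034134 (2023).
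\bibitem{richardson} V. Richardson, Y. H. Ling, and S. D. Lawley, ``Yet another look at narrow escape through a tube,'' arXiv:2602.21396 (2026).
\bibitem{rayleigh} Lord Rayleigh, \emph{The Theory of Sound}, 2nd ed., Vol. 2 (Dover, 1945).
\bibitem{shoup} D. Shoup, G. Lipari, and A. Szabo, ``Diffusion-controlled bimolecular reaction rates: The effect of rotational diffusion and orientation constraints,'' Biophys. J. \textbf{36}, 697 (1981).
\bibitem{kelman} R. B. Kelman, ``Steady-state diffusion through a finite pore into an infinite reservoir: An exact solution,'' Bull. Math. Biophys. \textbf{27}, 57 (1965).
\bibitem{norris} A. N. Norris and I. C. Sheng, ``Acoustic radiation from a circular pipe with an infinite flange,'' J. Sound Vib. \textbf{135}, 85 (1989).
\bibitem{grebenkov} D. S. Grebenkov and R. Maurette, ``Reactive capacitance of flat patches of arbitrary shape,'' arXiv:2510.25288 (2025).
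\bibitem{nazarov} A. I. Nazarov, ``On comparison of fractional Laplacians,'' arXiv:2108.05416 (2021).
\bibitem{stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions} (Princeton University Press, 1970).
\end{thebibliography}

\end{document}
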